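\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{claim}[lemma]{Claim}
\newtheorem{fact}[lemma]{Fact}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\err}{\mathcal{E}}
\newcommand{\ranking}{\textsc{Ranking}}
\newcommand{\Franking}{\textsc{FRanking}}
\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\OPT}{\mathrm{OPT}}

\title{General Graphs Are Harder than Bipartite Graphs\\ for Vertex-Iterative Matching in Adversarial Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

A \emph{vertex-iterative} (VI) matching algorithm gives each vertex of an unknown graph one turn. In its turn, the vertex goes down a preference list and takes the first available neighbor. The known guarantees of these algorithms are better on bipartite graphs than on general graphs. It has been unclear whether odd cycles make the problem harder, or only the analysis.

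We answer this question for adversarial decision orders. On bipartite graphs, the optimal approximation ratio of VI algorithms is exactly the constant $\Omega=0.56714\ldots$ defined by $\Omega=e^{-\Omega}$. Thus \Franking{}, which gives all vertices one uniformly random list, is an optimal algorithm. On general graphs, there is an absolute constant $\delta>0$ such that \emph{no} VI algorithm achieves a ratio above $\Omega-\delta$. Both bounds allow the algorithm to choose each list adaptively and to leave vertices unmatched on purpose.

The same method applies to uniformly random decision orders. No greedy VI algorithm that is blind to the future of the order achieves a ratio of $0.7227$. This lowers the upper bound for the UUR algorithm from $0.75$.

\section{Introduction}
Karp, Vazirani, and Vazirani~\cite{KVV} proved two things about one-sided online bipartite matching: a common random preference list achieves $1-1/e$, and no algorithm does better. Beginning with Aronson, Dyer, Frieze, and Suen~\cite{ADFS}, a long line of work has extended the first statement to general graphs~\cite{CCWZ,HKTWZZ,TWZ,DRSY,DY}. The algorithms in this line are vertex-iterative. They visit the vertices in a decision order $\pi$ and match each visited vertex $v$ according to a preference order $\sigma(v)$. We study the second statement: what is the best that any such algorithm can do, and does the answer depend on odd cycles?

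\paragraph{Adversarial Vertex Arrival Model.}
Here $\pi$ is fixed by an adversary, as the deadlines are in fully online matching~\cite{HKTWZZ}. \Franking{} has ratio exactly $\Omega$ on bipartite graphs~\cite{HKTWZZ,HPTTWZ}. On general graphs, Derakhshan and Yu~\cite{DY} recently raised its guarantee from $0.521$ to $0.539$. The upper bound of $\Omega$ concerns \Franking{} alone. For arbitrary preference lists, the best published upper bound we know is $0.6132$, which holds for all fully online algorithms~\cite{HTWZ26}.

\paragraph{Uniform Random Vertex Arrival Model.}
Here $\pi$ is uniformly random. \ranking{} sets $\sigma(v)=\pi$ and achieves $0.560$ on general graphs~\cite{DY}. Its lists use the future of $\pi$. The other standard algorithms do not: RDO uses fixed lists, MRG uses independent random lists, and UUR uses one common random list independent of $\pi$.

\paragraph{Bipartite versus General Graphs.}
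Let $(u,u^*)$ be an edge. In a bipartite graph, the presence of $u^*$ never harms $u$. In a general graph, $u^*$ can start an alternating path that ends at $u$ and leaves it unmatched. Victims~\cite{HKTWZZ} and backups~\cite{DRSY} were introduced to limit the damage from this event, and~\cite{DY} unified the two notions. One could hope that a sharper analysis, or a better choice of lists, would eventually recover the bipartite ratio.

\begin{table}[h]
\centering
\caption{Optimal ratios of classes of VI algorithms. New bounds are in bold.}
\begin{tabular}{|l|l|c|c|}
\hline
\textbf{Decision order} & \textbf{Graphs} & \textbf{Lower bound} & \textbf{Upper bound}\\\hline
Adversarial & Bipartite & $\Omega$ \cite{HPTTWZ} & $0.6132$ \cite{HTWZ26} $\to\boldsymbol{\Omega}$\\\hline
Adversarial & General & $0.539$ \cite{DY} & $0.6132$ \cite{HTWZ26} $\to\boldsymbol{\Omega-\delta}$\\\hline
Random, future hidden (greedy) & General & $0.539$ \cite{DY} & $0.75$ \cite{GT} $\to\mathbf{0.7227}$\\\hline
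\end{tabular}
\end{table}

\subsection{Our Contribution}
We consider \emph{adaptive} VI algorithms (Definition~\ref{def:alg}). They may choose $\sigma(v)$ after seeing all earlier turns and their outcomes, and they may abandon a list before its end.

\begin{theorem}\label{thm:bip}
With an adversarial decision order, the optimal approximation ratio of adaptive VI algorithms on bipartite graphs is exactly $\Omega$. The upper bound holds even if the decision order is announced in advance.
\end{theorem}

\begin{theorem}\label{thm:gen}
There is an absolute constant $\delta>0$ such that, with an adversarial decision order, every adaptive VI algorithm has approximation ratio at most $\Omega-\delta$ on general graphs.
\end{theorem}

Together, the theorems separate the optimal ratios of the two graph classes. We know of no published separation of this kind for randomized greedy or fully online matching. In particular, no refinement of the victim and backup analysis can reach $\Omega$, whichever distribution of lists it is applied to. Theorem~\ref{thm:bip} also shows that the $0.569$ ratio of Balanced Ranking~\cite{HTWZ20}, which reads edges without committing to them, is out of reach for VI algorithms.

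\begin{theorem}\label{thm:rand}
With a uniformly random decision order revealed one turn at a time, every greedy adaptive VI algorithm has approximation ratio at most $\int_0^\infty \frac{2e^{-2t}}{1+t}\,dt<0.7227$ on general graphs.
\end{theorem}

Theorem~\ref{thm:gen} is qualitative. Our $\delta$ is very small, and we do not compute it. The exact optimum on general graphs remains open. So does the question of whether \ranking{} is worse on general graphs than on bipartite graphs, since our theorems do not cover algorithms that choose $\pi$ themselves.

\subsection{Further Related Works}
\noindent\textbf{Algorithms That See the Edges.} For fractional fully online matching, the optimal ratio lies between $0.599$ and $0.6132$~\cite{HTWZ26}. The lower bound holds on general graphs and the upper bound on bipartite graphs, so these results do not distinguish the two classes.

\smallskip
\noindent\textbf{Oblivious Matching.} If the algorithm may query pairs in any order, a ratio of $0.698$ is achievable on bipartite graphs, even with edge weights~\cite{PT}. This improves the $0.696$ of Mahdian and Yan~\cite{MY}. The upper bounds for that problem are above both numbers, so they give no separation either.

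\section{Our Techniques}
\paragraph{Scanning.}
The hard instance for \Franking{} in~\cite{HKTWZZ} is a chain of layers. Each vertex is adjacent to a private pendant vertex and to the whole next layer, which we call its \emph{pool}. Matching the pendant is good, and matching into the pool is bad. We name the vertices randomly, as is usual in impossibility proofs~\cite{KVV,GT}.

A pool vertex is matched the first time its name is scanned by a neighbor. So the fraction of names scanned equals the fraction of the pool consumed. A vertex that tries an unscanned name almost surely meets a pool vertex before its pendant. Hence it finds its pendant with probability at most the consumed fraction, which is exactly what \Franking{} achieves. This gives Theorem~\ref{thm:bip}.

\paragraph{A Triangle.}
For Theorem~\ref{thm:gen}, we add a few pairs $(u,u^*)$ and join both endpoints to an earlier vertex $w$. The vertex $w$ sometimes takes $u^*$ and so pushes $u$ into the pool, which hurts the algorithm. In doing so $w$ spares a pool vertex, which helps the algorithm. Without the edge $(w,u)$, the second effect is larger. With it, $u$ and $u^*$ compete for $w$, and the two effects cancel exactly. Re-tuning the probability that $u$ survives until its own turn then produces a strict loss.

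\paragraph{Near-Optimal Algorithms Are Consistent.}
The triangle works only if the names that $w$ likes are also liked by the vertices of a second pool. An adaptive algorithm could use unrelated lists for the two pools. To prevent this, we assign later vertices to the two pools by hidden coin flips. A list that is good for both pools has both scanned sets as approximate prefixes, and two prefixes of one list are nested. An algorithm that violates this consistency by an amount $\eta$ loses a constant times $\eta$ per vertex. It recovers only $O(\eps\eta)$ per vertex from an $\eps$ fraction of triangles.

\section{Preliminaries}
\begin{definition}[Adaptive VI Algorithm]\label{def:alg}
The algorithm knows the vertex set $[N]$. The edges and the order $\pi$ are fixed in advance and hidden. At the turn of $v$, the algorithm learns $v$. If $v$ is unmatched, it is \emph{active}, and the algorithm selects an ordering $\sigma(v)$ of $[N]$ and a cutoff. The entries of $\sigma(v)$ are \emph{scanned} until the cutoff is reached or an entry is an unmatched neighbor whose turn has not passed. In the latter case $v$ is matched to that neighbor. Otherwise $v$ is \emph{idle} and stays unmatched. All selections may depend on random bits and on all earlier turns and outcomes. The algorithm is \emph{greedy} if the cutoff is always $N$.
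\end{definition}

A turn ends at its first success, so this definition covers every adaptive way of making query-commit queries incident to $v$. Let $\ALG$ be the size of the output and $\OPT$ the size of a maximum matching. The approximation ratio is the infimum of $\E[\ALG]/\OPT$ over instances. We use one result about \Franking{}.

\begin{fact}[\cite{HPTTWZ,HKTWZZ}]\label{fact:franking}
On every bipartite graph and for every fixed decision order, \Franking{} satisfies $\E[\ALG]\ge\Omega\cdot\OPT$.
\end{fact}

To bound a ratio by $c$, it suffices to give a random instance with $\E[\ALG]\le c\,\E[\OPT]$. Our instances have $O(nT)$ non-isolated vertices, where $T$ is a constant and $n\to\infty$. Each of them receives an independent uniform \emph{label} in $[N]$, with $N=n^4$, and the label is its name. Unused labels are isolated vertices. Two labels collide with probability $O(T^2n^{-2})$, so we treat labels as both independent and distinct. For $S\subseteq[N]$, let $\mu(S)=|S|/N$.

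We write $o(1)$ for a possibly random quantity whose expected absolute value tends to $0$ as $n\to\infty$, uniformly over algorithms. Constants in $O(\cdot)$ are absolute.

\section{Scanning Lemma, Pools, and Potential}
\subsection{Scanning Lemma}
\begin{lemma}[Scanning Lemma]\label{lem:scan}
Let $P$ be a set of $n$ vertices with independent uniform labels. Suppose the labels in $[N]$ are inspected one at a time. The choice of the next label may depend on information independent of the labels of $P$, and on which vertices of $P$ carry the labels already inspected. Let $D$ be the set inspected so far, and let $R$ be the number of vertices of $P$ with labels outside $D$. Then:
\begin{enumerate}
\item Given the past, these $R$ labels are independent and uniform outside $D$.
\item The maximum over time of $|R/n-(1-\mu(D))|$ has expectation $O(n^{-1/2})$.
\end{enumerate}
\end{lemma}
The proof is in Appendix~A.

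\subsection{Pools}
\begin{definition}[Pool, Prefix, and Omission]
A \emph{pool} is a set $P$ of $n$ unmatched vertices whose labels have not yet affected the run. Its \emph{choosers} are vertices adjacent to all of $P$. We consider a period in which no vertex of $P$, and no neighbor of $P$ other than a chooser, takes a turn.

Let $D$ be the set of labels scanned by choosers so far, and let $R$ be the number of unmatched vertices of $P$. The \emph{prefix} $X$ of a list is the set of labels that precede all unmatched vertices of $P$ in it, ignoring the cutoff. The \emph{omission} of the list is $\lambda=\mu(D\setminus X)$.
\end{definition}

\begin{fact}\label{fact:prefix}
Uniformly over time, $R/n=1-\mu(D)+o(1)$. At any given turn, the list selected by the algorithm satisfies
\[
\mu(X\setminus D)=o(1),\qquad\text{and hence}\qquad \mu(X)=\mu(D)-\lambda+o(1).
\]
\end{fact}
\begin{proof}
A pool vertex is matched exactly when its label enters $D$, and the run depends on the labels of $P$ only through these events. So Lemma~\ref{lem:scan} applies and gives the first statement. By part 1 of that lemma, the conditional expectation of $\mu(X\setminus D)$ is at most
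\[
\frac{1-\mu(D)}{R+1}\le\frac1n+\Big|\frac Rn-(1-\mu(D))\Big|.\qedhere
\]
\end{proof}

Suppose now that each chooser has a \emph{pendant}, that is, a neighbor of degree one whose turn comes later. An active chooser \emph{reaches the pool} if the label of its pendant is outside its prefix. Only such a chooser can take a pool vertex. It is \emph{diverted} if it reaches the pool but takes no pool vertex. A diverted chooser is either idle or takes a neighbor that is neither its pendant nor in the pool.

\begin{lemma}[Pool Equation]\label{lem:pool}
Let $v_1,\dots,v_A$, with $A\le 2n$, be the active choosers in order, and let $\lambda_j$ be the omission of $v_j$. Let $R_k$ be the value of $R$ after the turn of $v_k$. Uniformly in $k$,
\[
\frac{R_k}{n}=e^{-k/n}+\frac1n\sum_{j\le k}e^{-(k-j)/n}\big(\one[v_j\text{ is diverted}]-\lambda_j\big)+o(1).
\]
\end{lemma}
\begin{proof}
The label of the pendant of $v_j$ is independent of the earlier run, of the list of $v_j$, and of the labels of $P$. Given all of these, $v_j$ reaches the pool with probability $1-\mu(X)$. By Fact~\ref{fact:prefix}, this is $R_{j-1}/n+\lambda_j+o(1)$. Therefore
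\[
R_j=(1-1/n)R_{j-1}+\one[v_j\text{ is diverted}]-\lambda_j+\xi_j+o(1),
\]
where the $\xi_j$ are martingale differences with $|\xi_j|\le1$. Unroll this recurrence from $R_0=n$ and divide by $n$. By Doob's inequality, $\max_k|\sum_{j\le k}(1-1/n)^{-j}\xi_j|$ has expectation $O(\sqrt n)$. Replacing powers of $1-1/n$ by exponentials costs $O(1/n)$.
\end{proof}

\subsection{Potential}
If a fraction $a$ of one layer is active, about $e^{-a}$ of the next layer is active. The following potential accounts for the effect of $a$ on all later layers. With $d=a-\Omega$, define
\[
\Phi(a)=d+\tfrac67\Big(d^2-\max\{d-\tfrac14,0\}^2\Big)\qquad(a\ge0).
\]
\begin{lemma}[Potential]\label{lem:pot}
We have $\frac1{40}\le\Phi'\le\frac{10}7$ and $\Phi'(\Omega)=1$, and $\Phi'$ is $2$-Lipschitz. For $a\in[0,1]$,
\[
(1+\Omega)(a-\Omega)+\Phi(e^{-a})-\Phi(a)\le-\tfrac1{100}(a-\Omega)^2 .
\]
\end{lemma}
The calculation is in Appendix~A. We will also use $1+\Omega-\frac{10}{7}>\frac18$.

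\section{Bipartite Graphs}\label{sec:bip}
We use the graph of~\cite{HKTWZZ}. There are layers $U_0,\dots,U_T$ of $n$ vertices each. Consecutive layers are completely joined, and every layer vertex has a pendant. The graph is bipartite and $\OPT=n(T+1)$. The layers take their turns in order, and all other vertices come last. \emph{Phase} $t<T$ consists of the turns of $U_t$, whose vertices are the choosers of the pool $U_{t+1}$.

\begin{claim}\label{clm:bip}
Condition on the run before phase $t$. Let $a$ and $a'$ be the active fractions of $U_t$ and $U_{t+1}$, and let $mn$ be the number of edges matched in the phase. Then
\[
\E\big[(1+\Omega)(m-\Omega)+\Phi(a')\big]-\Phi(a)\le o(1).
\]
\end{claim}
\begin{proof}
Let $\iota n$ choosers be idle, so that $m=a-\iota$. Every diverted chooser is idle. Lemma~\ref{lem:pool} gives $a'\le e^{-a}+\iota+o(1)$, and hence $\Phi(a')\le\Phi(e^{-a})+\frac{10}7\iota+o(1)$. Now apply Lemma~\ref{lem:pot}.
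\end{proof}

\paragraph{Announced Decision Order.}
Use $T+2$ consecutive blocks of $N$ labels, and let $\pi$ be the increasing order of labels. Draw the labels of $U_0$ from block $0$. Draw those of $U_{t+1}$ and of the pendants of $U_t$ from block $t+1$. The order $\pi$ is now the same for every outcome, so announcing it reveals nothing. In phase $t$, only the entries of a list that lie in block $t+1$ matter. With $\mu$ taken relative to that block, the proof of Claim~\ref{clm:bip} is unchanged.

\section{General Graphs}\label{sec:gen}
\subsection{The Instance}
Let $n$ be even, and let $\eps\le\frac12$ be a small positive constant. Set
\[
z=\Omega-\tfrac12\approx0.067,\qquad q=\frac{\Omega}{1-z}\approx0.608,\qquad \beta=\frac{-\ln q}{\Omega}\approx0.877,\qquad b=\lfloor2\beta n\rfloor .
\]
There are layers $U_0,\dots,U_T$ of $2n$ vertices each, and every layer vertex has a pendant. For each $t<T$, split $U_{t+1}$ into two pools $P^1,P^2$ of size $n$. Phase $t$ is built with fresh randomness as follows.
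\begin{enumerate}
\item The vertices of $U_t$ take their turns in a uniformly random order $v_1,\dots,v_{2n}$.
\item Each $v_p$ is joined to all of one pool. The pool is $P^1$ if $p\le n/2$ and $P^2$ if $n/2<p\le n$. If $p>n$, it is decided by a fair coin.
\item Each $v_p$ with $p\le n/2$ is a \emph{host} independently with probability $\eps$. For each host $w$, add new vertices $u,u^*$ and the triangle $\{w,u,u^*\}$. Join $u$ to every $v_{p'}$ with $p'\le b$ whose pool is $P^2$. Also join $u$ to all of $P^2$.
\item After $v_{2n}$, the vertices $u$ take their turns in the order of their hosts.
\end{enumerate}
After the last phase come the turns of $U_T$, and then those of all remaining vertices. The pendant edges and the edges $(u,u^*)$ cover all non-isolated vertices, so they form a maximum matching.

\textbf{For the rest of this section, we fix a phase and condition on the run before it.} Let $a$ be the active fraction of $U_t$, which is now fixed, and let $a'$ be the active fraction of $U_{t+1}$. We use the following notation.
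\begin{itemize}
\item $K$ is the number of hosts, so $K/n=\eps/2+o(1)$.
\item $2n\iota$ is the number of idle vertices in the phase, including the vertices $u$.
\item $n\Lambda$ is the sum of the omissions of the active $v_p$, each with respect to its own pool.
\item $D^i_p$ is the scanned set of the pool $P^i$ after the turn of $v_p$.
\item $n\,s_i(p)$ is the expected number of vertices among $v_1,\dots,v_p$ whose pool is $P^i$.
\end{itemize}
Thus $s_1(p)=p/n$ for $p\le n/2$, and $s_1(p)=s_2(p)=p/(2n)$ for $p\ge n$. By Hoeffding's inequality, with and without replacement, we have uniformly in $p$:
\begin{equation}\label{eq:count}
\text{$P^i$ has $(a\,s_i(p)+o(1))\,n$ active choosers among $v_1,\dots,v_p$.}
\end{equation}
We measure how far the phase is from an ideal one by the number
\[
\err=|a-\Omega|+\E[\Lambda]+\E[\iota]+\eps .
\]
For large $n$, the expectation of an $o(1)$ term is at most $\eps\le\err$. Lemmas~\ref{lem:struct}--\ref{lem:triangle} estimate bounded quantities up to $O(\err)$, so they are trivial if $|a-\Omega|>\frac1{100}$. In their proofs we assume $0.557\le a\le0.578$.

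\subsection{Structural Properties}
We first show that the scanned sets have predictable sizes and are nearly nested. Define
\[
W_1=\max_{i,p}\Big|\mu(D^i_p)-\big(1-e^{-\Omega s_i(p)}\big)\Big|,\qquad W_2=\mu\big(D^1_{n/2}\setminus D^2_b\big),\qquad W=W_1+W_2 .
\]
\begin{lemma}[Consistency]\label{lem:struct}
$\E[W]=O(\err)$.
\end{lemma}
\begin{proof}
A diverted chooser is idle or takes one of the $2K$ added vertices. By Fact~\ref{fact:prefix}, Lemma~\ref{lem:pool}, and~\eqref{eq:count},
\[
W_1\le|a-\Omega|+\Lambda+2\iota+2K/n+o(1),
\]
so $\E[W_1]=O(\err)$.

Next consider an active $v_p$ with $n<p\le b$. Let $X^i$ and $\lambda^i_p$ be the prefix and the omission of its list with respect to $P^i$, and write $D^i=D^i_{p-1}$. The coin of $v_p$ is independent of its list and of the earlier run. Hence, summing over these positions,
\[
\E\Big[\sum_p(\lambda^1_p+\lambda^2_p)\Big]\le2n\,\E[\Lambda].
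\]
The sets $X^1,X^2$ are prefixes of one list, so $\mu(X^1\setminus X^2)=\max\{\mu(X^1)-\mu(X^2),0\}$. Since $s_1(p-1)=s_2(p-1)$, Fact~\ref{fact:prefix} bounds this by $\lambda^2_p+2W_1+o(1)$. Scanned sets only grow, and therefore
\[
W_2\le\mu(D^1\setminus D^2)\le\mu(D^1\setminus X^1)+\mu(X^1\setminus X^2)+\mu(X^2\setminus D^2)\le\lambda^1_p+\lambda^2_p+2W_1+o(1).
\]
With probability $1-o(1)$ there are at least $0.4n$ such positions, because $a(2\beta-1)>0.42$. Averaging over them gives $\E[W_2]=O(\err)$.
\end{proof}

To study a \emph{typical host}, choose $p$ uniformly from $\{1,\dots,n/2\}$ and condition on $w=v_p$ being a host. Let $w^*$ be its pendant, let $u,u^*$ complete its triangle, and put $s=p/n$. If $w$ is active, let $h$ be the measure of its prefix, and otherwise let $h=0$. Call $w$ \emph{impatient} if it is active and its cutoff comes before the first unmatched vertex of $P^1$. Neither the host coin of $w$ nor the labels of $w^*,u,u^*$ affect the run before the turn of $w$. So they are independent of its list, its prefix, and its cutoff.

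We compare the actual run with two \emph{reduced runs} that use the same randomness. In one, $u$ is deleted. In the other, both $u$ and $u^*$ are deleted.

\begin{lemma}[Typical Host]\label{lem:host}
For a typical host $w$:
\begin{enumerate}
\item $\E\big[\one[w\text{ is active}]\cdot|h-(1-e^{-\Omega s})|\big]=O(\err)$, and $\E[h-h^2/2]=z+O(\err)$.
\item The probability that $h>0.3$ or that $w$ is impatient is $O(\err)$.
\item In each reduced run, $\E[W]=O(\err)$.
\end{enumerate}
\end{lemma}
\begin{proof}
\textbf{1.} For active $w$, Fact~\ref{fact:prefix} bounds the deviation by $|\mu(D^1_{p-1})-(1-e^{-\Omega s})|+\lambda+o(1)$, where $\lambda$ is the omission of $w$. This bound does not depend on the host coin of $w$. Its expectation, averaged over $p$, is at most $\E[W_1]+2\E[\Lambda]+o(1)$. Each position is active with probability $a$, so up to $O(\err)$,
\[
\E[h-h^2/2]=\Omega\cdot2\int_0^{1/2}\frac{1-e^{-2\Omega s}}2\,ds=\frac\Omega2-\frac{1-e^{-\Omega}}2=z .
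\]

\textbf{2.} Each active chooser takes at most one pool vertex. By Fact~\ref{fact:prefix} and~\eqref{eq:count}, both the actual run and the reduced runs satisfy
\begin{equation}\label{eq:crude}
\mu(D^1_{n/2})\le a/2+o(1),\qquad\mu(D^2_b)\le a\beta+o(1).
\end{equation}
Hence $h\le0.3$ with probability $1-o(1)$. Suppose $v_p$ has an impatient cutoff and a prefix of measure at most $0.3$. Without conditioning on its host coin, with probability at least $0.5\cdot0.7$ it is not a host and its pendant is outside its prefix. It is then idle. So the probability of impatience, averaged over $p$, is $O(\E[\iota])+o(1)$.

\textbf{3.} In the actual run, the expectation of $W$ for a typical host is $\E[WK]/\E[K]=\E[W]+o(1)$. In a reduced run, \eqref{eq:crude} shows that $\mu(D^1_{n/2}\cup D^2_b)\le0.9$ with probability $1-o(1)$. The labels of the deleted vertices are independent of that run, so they then avoid this set with probability at least $1/100$. When they do, no neighbor in $U_t$ scans them, the two runs agree through the turn of $v_{2n}$, and $W$ takes the same value in both. Thus the expectation of $W$ in the reduced run is at most $100$ times that in the actual run, plus $o(1)$.
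\end{proof}

\subsection{The Effect of a Triangle}
Suppose $v_p$ is the $j$-th of the $A$ active vertices of $U_t$ with pool $P^i$. Its \emph{weight} is its coefficient in Lemma~\ref{lem:pool} for $k=A$. By~\eqref{eq:count},
\begin{equation}\label{eq:weight}
\omega(v_p)=e^{-(A-j)/n}=\Omega\,e^{\Omega s_i(p)}+O(|a-\Omega|)+o(1).
\end{equation}
Weights lie in $[e^{-2},1]$, and they are the same in the actual and reduced runs. The triangle of a host $w$ affects the pools in three ways:
\begin{align*}
\Gamma_1&=\omega(w)\cdot\one[w\text{ reaches the pool and takes }u\text{ or }u^*],\\
\Gamma_2&=\textstyle\sum_{v\in U_t\setminus\{w\}}\omega(v)\cdot\one[v\text{ takes }u],\\
\Gamma_3&=\one[u\text{ is active and does not take }u^*].
\end{align*}
The first two terms spare pool vertices. The third consumes one, unless $u$ is idle. Let $\Gamma(w)=\Gamma_1+\Gamma_2-\Gamma_3$.

\begin{lemma}[Triangle]\label{lem:triangle}
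For a typical host, the following hold up to additive errors $O(\err)$:
\[
\Pr[u\text{ is active}]=q,\qquad\E[\Gamma_1]=2\Omega z,\qquad\E[\Gamma_2]\le\Omega(-\ln q-z),\qquad\E[\Gamma_3]\ge q(\Omega+z).
\]
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:host}, at a cost of $O(\err)$ we may assume that $h\le0.3$ and that $w$ is not impatient. These events are independent of the labels of $w^*,u,u^*$.

\smallskip\noindent\textbf{The term $\Gamma_1$.}
The event in $\Gamma_1$ occurs when $w^*$ is outside the prefix of $w$ and at least one of $u,u^*$ is inside. Its conditional probability is
\[
(1-h)\big(1-(1-h)^2\big)=2(1-h)(h-h^2/2).
\]
By~\eqref{eq:weight} and Lemma~\ref{lem:host}, we may replace $\omega(w)$ by $\Omega/(1-h)$. This gives $2\Omega\,\E[h-h^2/2]=2\Omega z+O(\err)$.

\smallskip\noindent\textbf{The activity of $u$ and the term $\Gamma_2$.}
Condition on the reduced run without $u$. In this part, all sets and $W$ refer to that run. Let $S\subseteq D^1_{n/2}$ be the set scanned by $w$, which is empty if $w$ is not active, and let $D=D^2_b$. Then
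\[
\mu(D)=1-q+O(W)+o(1),\qquad\mu(S\setminus D)\le W .
\]
Now insert $u$ with its independent uniform label. If the label is in $S$, then $w$ takes $u$. If it is in $D\setminus S$, then the first chooser of $P^2$ that scans it takes $u$. Otherwise $u$ is active. Hence $\Pr[u\text{ is active}]=\E[1-\mu(S\cup D)]=q+O(\err)$.

For a label in $D$, let $\rho$ be the measure of the scanned set of $P^2$ at the moment that label entered it. By~\eqref{eq:weight} and the definition of $W_1$, the chooser that scanned it first has weight
\[
f(\rho)+O(W+|a-\Omega|)+o(1),\qquad\text{where } f(\rho)=\min\{1,\Omega/(1-\rho)\}.
\]
The values $\rho$ are evenly spaced in $[0,\mu(D)]$, and $f$ is nondecreasing. So the total weight of $D\setminus S$ is largest when $S\cap D$ consists of the earliest labels. Up to $O(\err)$,
\[
\E[\Gamma_2]\le\E\int_{\mu(S)}^{1-q}f(\rho)\,d\rho=\Omega\big(-\ln q+\E[\ln(1-\mu(S))]\big).
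\]
In this run, $\mu(S)$ is the minimum of $h$ and the relative positions of $w^*$ and $u^*$ in the list of $w$, up to $O(1/N)$. Those positions are independent and uniform. Therefore
\[
\E[-\ln(1-\mu(S))\mid h]=\int_0^h\frac{(1-r)^2}{1-r}\,dr+o(1)=h-h^2/2+o(1),
\]
and the expectation of the right side is $z+O(\err)$.

\smallskip\noindent\textbf{The term $\Gamma_3$.}
Condition instead on the reduced run without $u$ and $u^*$, up to the moment at which $u$ would take its turn. Sets and $W$ now refer to this run. Let $S'$ be the set scanned by $w$, and let $D'$ be the scanned set of $P^2$ at that moment. At most $K$ pool vertices are taken after the turn of $v_{2n}$, so
\[
\mu(D')=1-\Omega+O(W+\eps)+o(1),\qquad\mu(S'\setminus D')\le W .
\]
Here $\mu(S')$ is the minimum of $h$ and one uniform position. Thus $\E[\mu(S')]=\E[h-h^2/2]+O(\err)=z+O(\err)$.

Suppose $u$ takes $u^*$ in the actual run. Then neither vertex was taken earlier, and the two runs agree until the turn of $u$. So the label of $u$ is outside $S'\cup D^2_b$, and the label of $u^*$ is in $X_u\setminus S'$, where $X_u$ is the prefix of $u$. The set $X_u$ is determined by the reduced run and the label of $u$, and does not depend on the label of $u^*$. By Fact~\ref{fact:prefix}, applied with only $u^*$ deleted, $\mu(X_u\setminus D')=o(1)$. Hence
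\[
\Pr[u\text{ takes }u^*]\le\E\Big[\big(1-\mu(S'\cup D^2_b)\big)\,\mu(D'\setminus S')\Big]+o(1)=q(1-\Omega-z)+O(\err).
\]
Subtracting this from $\Pr[u\text{ is active}]$ gives the bound on $\E[\Gamma_3]$.
\end{proof}

A triangle adds one edge to the optimum. The next claim says that its total value to the algorithm, including the effect on later layers, is less than $\Omega$.

\begin{claim}\label{clm:loss}
For a typical host,
\[
(1+\Omega)\big(\Pr[u\text{ is active}]-\Omega\big)+\E[\Gamma(w)]\le-\tfrac1{1000}+O(\err).
\]
\end{claim}
\begin{proof}
By Lemma~\ref{lem:triangle}, up to $O(\err)$ the left side is at most
\[
(1+\Omega)(q-\Omega)+\Omega z-\Omega\ln q-q(\Omega+z)=q(1-z)-\Omega-\Omega^2+\Omega z-\Omega\ln q .
\]
We have $q(1-z)=\Omega$ and $\ln q=-\Omega-\ln(1-z)$. So this equals $\Omega\big(z+\ln(1-z)\big)\le-\Omega z^2/2<-\frac1{1000}$.
\end{proof}

\subsection{Upper Bound for a Phase}
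\begin{claim}\label{clm:gen}
Let $2nm$ be the number of edges matched in the phase, and let $m^*=1+K/(2n)$. If $\eps$ is a sufficiently small absolute constant and $n$ is sufficiently large, then for every algorithm and every $a\in[0,1]$,
\[
\E\big[(1+\Omega)(m-\Omega m^*)+\Phi(a')\big]-\Phi(a)\le-\eps/5000 .
\]
\end{claim}
\begin{proof}
Every active vertex that is not idle creates one edge. Hence
\[
m-\Omega m^*=(a-\Omega)-\iota+\frac1{2n}\sum_{\text{hosts}}\big(\one[u\text{ is active}]-\Omega\big).
\]
Let $g=\frac1{2n}\sum_{\text{hosts}}\Gamma(w)$. Since $|\Gamma(w)|\le2$, we have $|g|\le\eps$ with probability $1-o(1)$.

Apply Lemma~\ref{lem:pool} to both pools, and then subtract the pool vertices taken by the vertices $u$. A diverted vertex of $U_t$ is idle or is counted in some $\Gamma_1$ or $\Gamma_2$. A vertex $u$ counted in $\Gamma_3$ is idle or takes a pool vertex. Using~\eqref{eq:count}, we get
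\[
a'+\frac{\Lambda}{2e^2}\le e^{-a}+g+\iota+o(1).
\]
By Lemma~\ref{lem:pot}, $\Phi(e^{-a}+g)=\Phi(e^{-a})+g+O(\eps|a-\Omega|+\eps^2)$ when $|g|\le\eps$. The bounds on $\Phi'$ then give
\[
\Phi(a')\le\Phi(e^{-a})+g+\tfrac{10}7\iota-\tfrac1{600}\Lambda+O(\eps\err)+o(1).
\]
The expectation of a sum over hosts is $\eps n/2$ times the expectation for a typical host. By Lemma~\ref{lem:pot} and Claim~\ref{clm:loss}, the left side of the claim is therefore at most
\[
-\frac{(a-\Omega)^2}{100}-\frac{\E[\iota]}8-\frac{\E[\Lambda]}{600}-\frac{\eps}{4000}+C\eps\big(|a-\Omega|+\E[\Lambda]+\E[\iota]+\eps\big)+o(1)
\]
for an absolute constant $C$. If $C\eps\le1/600$, the terms in $\E[\iota]$ and $\E[\Lambda]$ have a nonpositive sum. Also $C\eps|a-\Omega|\le(a-\Omega)^2/100+25C^2\eps^2$. What remains is $-\eps/4000+(25C^2+C)\eps^2+o(1)$, which is at most $-\eps/5000$ for small $\eps$ and large $n$.
\end{proof}

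\section{Main Theorems}
\begin{proof}[Proof of Theorem~\ref{thm:bip}]
Fact~\ref{fact:franking} gives the lower bound. For the upper bound, sum Claim~\ref{clm:bip} over the $T$ phases. The potential is bounded on $[0,1]$ and telescopes, and at most $n$ edges are matched after the last phase. So $\E[\ALG]\le n(\Omega T+O(1)+o(1))$, while $\OPT=n(T+1)$. Let $n\to\infty$ and then $T\to\infty$. The last paragraph of Section~\ref{sec:bip} covers an announced decision order.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gen}]
Fix $\eps\le1/10$ small enough for Claim~\ref{clm:gen}, and sum that claim over the $T$ phases. The last layer adds $2n$ to $\OPT$ and at most $2n$ to $\ALG$. Hence
\[
\frac{1+\Omega}{2n}\big(\E[\ALG]-\Omega\,\E[\OPT]\big)\le-\frac{\eps T}{5000}+O(1).
\]
Also $\E[\OPT]\le2n(T+1)(1+\eps/4)$. For a sufficiently large constant $T$, this gives $\E[\ALG]\le(\Omega-\eps/10^4)\,\E[\OPT]$. Take $\delta=\eps/10^4$.
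\end{proof}

\section{Uniformly Random Decision Orders}
We use the clique with pendants of Dyer and Frieze~\cite{DF}. The clique has $n$ vertices and each has a pendant, so $\OPT=n$. The clique serves as its own pool.

\begin{proof}[Proof of Theorem~\ref{thm:rand}]
Generate $\pi$ by giving each of the $N$ labels an independent exponential turn time of rate $1$. Fix a time $t$. Let $L$ be the set of labels whose turn has not come, so $\mu(L)=e^{-t}+o(1)$. Let $D$ consist of the labels outside $L$ and the labels scanned so far by clique vertices. Let $R_t$ be the number of unmatched clique vertices. Since the algorithm is greedy, a clique vertex is unmatched exactly when its label is outside $D$ and its pendant's label is in $L$.

Condition on the turn times and on the labels of the pendants. Apply Lemma~\ref{lem:scan} to the $(e^{-t}+o(1))n$ clique vertices whose pendants have labels in $L$. Up to time $t$, their labels affect the run only by entering $D$. Thus
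\[
R_t/n=e^{-t}(1-\mu(D))+o(1).
\]

Suppose an unmatched clique vertex $v$ takes its turn at time $t$. As in Fact~\ref{fact:prefix}, the labels preceding all other unmatched clique vertices in its list lie in $D$, except for a set of measure $o(1)$. Given the run so far and the labels of the clique, the label of its pendant is uniform in $L$. So $v$ takes a clique vertex with probability at least
\[
\frac{1-\mu(D)}{\mu(L)}-o(1)=e^{2t}R_t/n-o(1).
\]

The algorithm does not know future turn times. By memorylessness, turns of unmatched clique vertices occur at rate $R_t$, and so do turns of their pendants. Each such turn creates one edge, and no other turn does. An edge inside the clique removes a second clique vertex. With $r(t)=\E[R_t]/n$, Jensen's inequality gives
\[
r'(t)\le-2r(t)-e^{2t}r(t)^2+o(1),
\]
uniformly on bounded intervals. So $\varphi(t)=e^{2t}r(t)$ satisfies $\varphi'\le-\varphi^2+o(1)$ and $\varphi(0)=1$, and hence $\varphi(t)\le1/(1+t)+o(1)$. Since $r(t)\le e^{-2t}$ for all $t$,
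\[
\frac{\E[\ALG]}n=\int_0^\infty2r(t)\,dt\le\int_0^\infty\frac{2e^{-2t}}{1+t}\,dt+o(1).
\]
The last integral is $2e^2E_1(2)=0.72265\ldots$, where $E_1$ is the exponential integral.
\end{proof}

\section*{Appendix A}
\begin{proof}[\textbf{Proof for Lemma~\ref{lem:scan}}]
Fix the information that is independent of the labels of $P$. A history of the inspection specifies the labels of the vertices found. About the other vertices it says only that their labels are outside $D$. This proves part 1.

For part 2, continue the inspection until all $N$ labels have been inspected. Map the vector of labels of $P$ to the vector of steps at which those labels are inspected. This map from $[N]^n$ to $[N]^n$ is injective, because the inspection can be replayed from the vector of steps. It is therefore a bijection, and the steps are independent and uniform in $[N]$. Now $1-R/n$ is their empirical distribution function and $\mu(D)$ is their true distribution function. By the Dvoretzky--Kiefer--Wolfowitz inequality~\cite{Massart}, the maximum difference exceeds $x$ with probability at most $2e^{-2nx^2}$. Integrating over $x$ gives the bound.
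\end{proof}

\begin{proof}[\textbf{Proof for Lemma~\ref{lem:pot}}]
We have $\Phi'(a)=1+\frac{12}7\min\{d,\frac14\}$ and $d\ge-\Omega$. This gives the statements about $\Phi'$, since $1-\frac{12}7\Omega>\frac1{40}$.

Let $d'=e^{-a}-\Omega=\Omega(e^{-d}-1)$. The left side of the inequality is at most
\[
\Omega(e^{-d}-1+d)+\tfrac67\Big(d'^2-d^2+\max\{d-\tfrac14,0\}^2\Big).
\]
The functions $(e^{-d}-1+d)/d^2=\int_0^1(1-x)e^{-dx}dx$ and $(1-e^{-d})/d=\int_0^1e^{-dx}dx$ are positive and decreasing in $d$.

\smallskip\noindent\textbf{Case $-\Omega\le d\le0$.} Evaluating both functions at $d=-\Omega$ gives
\[
\Omega(e^{-d}-1+d)\le\frac{1-\Omega-\Omega^2}{\Omega^2}\,d^2\le0.346\,d^2,\qquad d'^2\le\Big(\frac{1-\Omega}{\Omega}\Big)^2d^2\le0.583\,d^2 .
\]
The total is at most $(0.346-\frac67\cdot0.417)\,d^2\le-d^2/100$.

\smallskip\noindent\textbf{Case $0\le d\le1-\Omega$.} Evaluating at $d=0$ gives $\Omega(e^{-d}-1+d)\le0.284\,d^2$ and $d'^2\le0.322\,d^2$. Also $\max\{d-\frac14,0\}\le d/2$. The total is at most $(0.284-\frac67\cdot0.428)\,d^2\le-d^2/100$.
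\end{proof}

\begin{thebibliography}{99}
\bibitem{ADFS} J. Aronson, M. Dyer, A. Frieze, and S. Suen. Randomized greedy matching II. \emph{Random Structures \& Algorithms}, 1995.
\bibitem{CCWZ} T.-H. H. Chan, F. Chen, X. Wu, and Z. Zhao. Ranking on arbitrary graphs: Rematch via continuous LP with monotone and boundary condition constraints. \emph{SODA}, 2014.
\bibitem{DRSY} M. Derakhshan, M. Roghani, M. Saneian, and T. Yu. Improved approximation for Ranking on general graphs. \emph{SODA}, 2026.
\bibitem{DY} M. Derakhshan and T. Yu. A unified framework for analysis of randomized greedy matching algorithms. arXiv:2604.00331, 2026.
\bibitem{DF} M. Dyer and A. Frieze. Randomized greedy matching. \emph{Random Structures \& Algorithms}, 1991.
\bibitem{GT} G. Goel and P. Tripathi. Matching with our eyes closed. \emph{FOCS}, 2012.
\bibitem{HKTWZZ} Z. Huang, N. Kang, Z. G. Tang, X. Wu, Y. Zhang, and X. Zhu. Fully online matching. \emph{Journal of the ACM}, 2020.
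\bibitem{HPTTWZ} Z. Huang, B. Peng, Z. G. Tang, R. Tao, X. Wu, and Y. Zhang. Tight competitive ratios of classic matching algorithms in the fully online model. \emph{SODA}, 2019.
\bibitem{HTWZ20} Z. Huang, Z. G. Tang, X. Wu, and Y. Zhang. Fully online matching II: Beating Ranking and Water-filling. \emph{FOCS}, 2020.
\bibitem{HTWZ26} Z. Huang, Z. G. Tang, X. Wu, and Y. Zhang. Fractional fully online matching. arXiv:2607.23415, 2026.
\bibitem{KVV} R. M. Karp, U. V. Vazirani, and V. V. Vazirani. An optimal algorithm for on-line bipartite matching. \emph{STOC}, 1990.
\bibitem{MY} M. Mahdian and Q. Yan. Online bipartite matching with random arrivals: An approach based on strongly factor-revealing LPs. \emph{STOC}, 2011.
\bibitem{Massart} P. Massart. The tight constant in the Dvoretzky--Kiefer--Wolfowitz inequality. \emph{Annals of Probability}, 1990.
\bibitem{PT} B. Peng and Z. G. Tang. Harmonic Ranking for edge-weighted oblivious matching. arXiv:2608.12176, 2026.
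\bibitem{TWZ} Z. G. Tang, X. Wu, and Y. Zhang. Towards a better understanding of randomized greedy matching. \emph{STOC}, 2020.
\end{thebibliography}
\end{document}
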